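# Tight bounds for coloring hypergraphs under strong, rainbow and low-discrepancy promises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattiprolu, Guruswami and Lee asked how well a $k$-uniform hypergraph can be colored efficiently when it is promised to be $(k+\ell)$-strongly colorable, to be $(k-\ell)$-rainbow colorable, or to have discrepancy $\ell$. For all three promises we improve their bounds on the fraction of edges left monochromatic by a 2-coloring. We also prove matching Unique Games hardness for almost colorable inputs. The bounds match exactly for strong colorings, within a constant factor for discrepancy, and within a lower-order factor $2^{O(\ell)}$ for rainbow colorings. Finally, we properly color $(k-\ell)$-rainbow colorable hypergraphs with $\tilde O(n^{O(\ell\log(\ell+1)/k)})$ colors, where the previous bound was $\tilde O(n^{\ell^2/k})$.

## 1. Introduction

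Let $k\ge3$ and $\ell\ge1$ be integers. A *promise* is a set $\mathcal P\subseteq[q]^k$ of color patterns. We study three promises.

- **Strong:** $q=k+\ell$, and the $k$ colors are distinct.
- **Rainbow:** $q=k-\ell$, and all $q$ colors occur.
- **Discrepancy:** the colors are $\pm1$, and $|\sum_i x_i|\le\ell$. By parity we may assume $\ell\equiv k\pmod 2$.

Edges have weights summing to 1. A $k$-uniform hypergraph is *$\varepsilon$-almost $\mathcal P$-colorable* if, under some coloring, the edges with patterns in $\mathcal P$ have weight at least $1-\varepsilon$. A random 2-coloring leaves expected weight $2^{1-k}$ monochromatic.

### Previous results

To my knowledge, the best quantitative bounds are those of Bhattiprolu, Guruswami and Lee [BGL]. Their main theorem gives monochromatic weight $k^{-\Omega(k)}$ under the rainbow and strong promises when $\ell=k^\delta$ and $\delta<1/2$. Their explicit bounds are
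$$2.1^{-k}k^{-\frac{19}{40}(\frac12-\delta)k}\ \ \text{(rainbow, }\ell<\sqrt k/100),\qquad O\big(\ell^{k-1/2}(e/2\pi)^{k/2}k^{-(k-1)/2}\big)\ \ \text{(strong)}.$$
They also obtain the following.

- For rainbow colorings with $\ell=\sqrt k$, beating $2^{1-k}$ on almost colorable inputs is Unique Games hard (UG-hard). They give no hardness for smaller $\ell$, or for strong colorings.
- For discrepancy $\ell<\sqrt k$, they note that one can beat $2^{1-k}$ by an additive amount much smaller than $2^{-k}$. For discrepancy 1, reaching $2^{-5k}$ is UG-hard on $2^{-6k}$-almost colorable inputs.
- Under each promise, with $\ell=O(\sqrt k)$, a hypergraph with $n$ vertices and $m$ edges can be properly colored with $\tilde O((m/n)^{\ell^2/k^2})\le\tilde O(n^{\ell^2/k})$ colors.

Further work proves hardness of finding a *proper* coloring under such promises [AGH, ABP, BBN], but does not determine the best monochromatic weight. A proof of the Unique Games Conjecture has recently been announced [O]. Given that result, "UG-hard" below may be read as "NP-hard". Our proofs do not use it.

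### New results

Fix a promise $\mathcal P$.

- A number $\beta$ is **achievable** if for every $\eta>0$ there are $\varepsilon>0$ and a randomized polynomial-time algorithm that 2-colors every $\varepsilon$-almost $\mathcal P$-colorable input with expected monochromatic weight at most $\beta+\eta$. This includes the exactly colorable inputs of [BGL].
- A number $\beta$ is a **barrier** if, for all $\varepsilon,\eta>0$, it is UG-hard to distinguish $\varepsilon$-almost $\mathcal P$-colorable inputs from inputs in which every 2-coloring has monochromatic weight at least $\beta-\eta$.

For $0<s\le k$, let $Z_1,\dots,Z_k$ be jointly Gaussian standard normals with equal pairwise correlations and $\operatorname{Var}(\sum Z_i)=s$. Put
$$\beta_k(s)=2\Pr[Z_1\ge0,\dots,Z_k\ge0].$$
We will see that, for some $\vartheta=\vartheta(k,s)\in[0,\frac12]$,
$$\beta_k(s)=\Theta(1)\cdot\Big(\frac{es}{2\pi k}\Big)^{(k-1)/2}e^{-\vartheta s}.\tag{1}$$

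**Theorem 1.** *There are absolute constants $C,c>0$ such that the following hold.*

*(a) For the strong promise and every $\ell\ge1$, the value $\beta_k\big(\frac{k\ell}{k+\ell-1}\big)$ is both achievable and a barrier.*

*(b) For the rainbow promise and $1\le\ell\le\sqrt k$, the value $C^\ell\beta_k(\ell^2)$ is achievable and $\beta_k(\ell^2)$ is a barrier.*

*(c) For the discrepancy promise, $k\ge9$ and $1\le\ell\le\sqrt k$, the value $8\,\frac{\ell}{\sqrt k}\,2^{-k}$ is achievable and $c\,\frac{\ell}{\sqrt k}\,2^{-k}$ is a barrier.*

In the first two rows below, $\ell=k^\delta$ and factors $2^{O(k)}$ are suppressed.

| Promise | Algorithm in [BGL] | Hardness in [BGL] | Algorithm and hardness here |
|---|---|---|---|
| Rainbow, $\delta<\frac12$ | $k^{-\frac{19}{40}(\frac12-\delta)k}$ | none | $k^{-(\frac12-\delta)k}$ |
| Strong | $k^{-(\frac12-\delta)k}$ for $\delta<\frac12$ | none | $k^{-\frac{1-\delta}2k}$ for all $\delta<1$ |
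| Discrepancy 1 | just below $2^{1-k}$ | $2^{-5k}$ | $\Theta(2^{-k}/\sqrt k)$ |

In part (a), the algorithm is essentially that of [BGL]. The better upper bound comes from evaluating a norm exactly, and the substance of (a) is its optimality. Parts (b) and (c) need new arguments for the upper bounds as well.

Our second theorem extends proper coloring under the rainbow promise from $\ell\lesssim\sqrt k$ to $\ell\lesssim k/\log k$.

**Theorem 2.** *Let $1\le\ell\le k-2$. Suppose an $n$-vertex $k$-uniform hypergraph has a coloring with at most $k+\ell$ colors in which every edge sees at least $k-\ell$ colors. Then a randomized algorithm finds, with high probability, a proper coloring with $O(n^{\alpha}\log^{3/2}n)$ colors, where*
$$\alpha=\frac{36\,\ell\,(\lceil\log_2(\ell+1)\rceil+2)}{k}.$$
*The running time is polynomial in the input size, even when $k$ is not fixed.*

The hypothesis covers both the rainbow and the strong promise. The exponent beats $\ell^2/k$ for all $\ell$ above an absolute constant. At $\ell=\sqrt k$, where $n^{\ell^2/k}$ is trivial, our exponent is $O(\log k/\sqrt k)$.

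**Scope.** Like the UG-hardness results of [BGL], our barriers concern almost colorable inputs. They do not subsume the weaker bounds that [BGL] prove NP-hard on exactly colorable inputs. We do not improve proper coloring under the discrepancy promise.

## 2. Reduction to Gaussian inequalities

This section adapts the standard framework of [KKMO, R] to our setting.

Let $w_1,\dots,w_q\in\mathbb R^{q-1}$ be the unit vectors of a centered regular simplex. For a distribution $\mu$ on $[q]^k$, define
$$R(\mu)_{ij}=\mathbb E_{x\sim\mu}\langle w_{x_i},w_{x_j}\rangle .$$
For a correlation matrix $R$ and a measurable $f:\mathbb R^d\to[0,1]$, define
$$\operatorname{mono}(f,R)=\mathbb E\Big[\prod_i f(X_i)+\prod_i(1-f(X_i))\Big],\qquad (X_1,\dots,X_k)\sim N(0,R\otimes I_d).$$

**Lemma 3.** *Let $f:\mathbb R\to[0,1]$ have finitely many discontinuities. If $\operatorname{mono}(f,R(\mu))\le\beta$ for every distribution $\mu$ on $\mathcal P$, then $\beta$ is achievable.*

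*Proof.* Use the semidefinite program with a unit vector $u_v$ for each vertex and a distribution $\mu_e$ on $[q]^k$ for each edge. Require the Gram matrix of $(u_v)_{v\in e}$ to equal $R(\mu_e)$, and minimize the weighted average of $\mu_e([q]^k\setminus\mathcal P)$. The optimum is at most $\varepsilon$. Hence, outside edge weight $\sqrt\varepsilon$, each Gram matrix is entrywise within $2\sqrt\varepsilon$ of $R(\mu)$ for some $\mu$ on $\mathcal P$.

Draw a standard Gaussian vector $r$. Independently color each $v$ red with probability $f(\langle u_v,r\rangle)$, and blue otherwise. An edge with Gram matrix $R$ is monochromatic with probability $\operatorname{mono}(f,R)$. This is a continuous, hence uniformly continuous, function on the compact set of correlation matrices. So a small enough $\varepsilon$ suffices. Uniform continuity also absorbs the numerical error in solving the program. ∎

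**Lemma 4.** *Let $\mu$ be a distribution on $\mathcal P$ that is invariant under permutations of the colors. If $\operatorname{mono}(f,R(\mu))\ge\beta$ for all $d$ and all measurable $f:\mathbb R^d\to[0,1]$, then $\beta$ is a barrier.*

*Proof.* For functions on $[q]^L$ with the uniform measure, let $\operatorname{Inf}_t g$ be the expected variance of $g$ in coordinate $t$. Let $T$ be the operator that resamples each coordinate with probability $\gamma$. Influences are convex in $g$, and $\sum_t\operatorname{Inf}_t(Tf)\le1/\gamma$ for $[0,1]$-valued $f$.

Each $g:[q]^L\to\mathbb R$ is a unique polynomial $Q_g$ in the $L$ vectors $\sqrt{q-1}\,w_{x(t)}$ that is affine in each vector. By color symmetry, for $x\sim\mu$ the vector $\sqrt{q-1}(w_{x_1},\dots,w_{x_k})$ has mean zero and covariance $R(\mu)\otimes I_{q-1}$. The invariance principle for Lipschitz test functions [IM], which extends [MOO], therefore gives the following.

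> For each Lipschitz $\Psi:\mathbb R^k\to\mathbb R$ and $\gamma,\eta>0$, there is $\tau>0$, independent of $L$, with this property. If $g=Tf$ for some $f:[q]^L\to[0,1]$, and all influences of $g$ are at most $\tau$, then
> $$\big|\mathbb E\Psi(g(x_1),\dots,g(x_k))-\mathbb E\Psi(Q_g(X_1),\dots,Q_g(X_k))\big|\le\eta.$$
> Here $(x_1,\dots,x_k)\sim\mu^{\otimes L}$ and $X\sim N(0,R(\mu)\otimes I_{(q-1)L})$.

Take $\Psi(y)=\prod\bar y_i+\prod(1-\bar y_i)$, where $\bar y_i$ is $y_i$ truncated to $[0,1]$. By hypothesis, every such $g$ satisfies
$$\operatorname{val}(g):=\mathbb E\Psi(g(x_1),\dots,g(x_k))\ge\beta-\eta.\tag{2}$$

Start from a biregular unique game on $A\cup B$, with labels $[L]$ and constraints $\lambda(a)=\pi_{ab}(\lambda(b))$. Its value is either at least $1-\zeta$ or at most $\zeta$. The hypergraph has vertex set $B\times[q]^L\times[N]$, where $N\ge k^2/\eta$. Its weighted edges are sampled as follows.

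1. Choose a uniform $a\in A$ and $k$ independent uniform neighbors $b_1,\dots,b_k$.
2. Draw $(x_1,\dots,x_k)\sim\mu^{\otimes L}$, and resample each of the $kL$ entries uniformly with probability $\gamma$.
3. Choose distinct $n_1,\dots,n_k\in[N]$ uniformly, and output $\{(b_i,x_i\circ\pi_{ab_i},n_i)\}_{i\le k}$.

If necessary, approximate the constant-size distribution in step 2 by a rational one, with arbitrarily small error.

*Completeness.* Given a labeling of value at least $1-\zeta$, color $(b,y,n)$ by $y(\lambda(b))$. An edge has its pattern in $\mathcal P$ with probability at least $1-k(\gamma+\zeta)$.

*Soundness.* Suppose some 2-coloring has monochromatic weight below $\beta-3\eta$. Let $f_b(y)$ be the fraction of red vertices among $(b,y,\cdot)$. Put $g_b=Tf_b$ and $g_a(x)=\mathbb E_{b\sim a}\,g_b(x\circ\pi_{ab})$. Making the $n_i$ independent changes probabilities by at most $\eta$, so $\mathbb E_a\operatorname{val}(g_a)<\beta-2\eta$.

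By (2), at least an $\eta$ fraction of the $a$ have a coordinate $t$ with $\operatorname{Inf}_tg_a>\tau$. Label each such $a$ by such a $t$. By convexity, at least a $\tau/2$ fraction of its neighbors satisfy $\operatorname{Inf}_{\pi_{ab}^{-1}(t)}g_b\ge\tau/2$. Each $g_b$ has at most $2/(\gamma\tau)$ coordinates with influence at least $\tau/2$. Label $b$ by a random one, if there is any. The expected value of this labeling is at least $\eta\gamma\tau^2/4$.

Taking $\gamma=\varepsilon/(2k)$ and $\zeta<\min(\gamma,\eta\gamma\tau^2/4)$ finishes the proof. ∎

## 3. The algorithms of Theorem 1

### 3.1 Comparing an orthant probability with the symmetric one

Let $\mathbf 1$ be the all-ones vector. Put $W=\mathbf 1^\perp$ and $K=\{y\in W: y_i\ge-1/k\ \forall i\}$. The simplex $K$ has volume $\sqrt k/(k-1)!$, and a uniform $y\in K$ satisfies $\mathbb E|y|^2=\frac{k-1}{k(k+1)}\le\frac1k$.

The Gaussian vector defining $\beta_k(s)$ can be written as $Y_0+(\sqrt s\,g/k)\mathbf 1$. Here $g\sim N(0,1)$ and $Y_0\sim N(0,\sigma^2I_W)$ are independent, and $\sigma^2=1+\frac{k-s}{k(k-1)}$. Thus $1\le\sigma^{2(k-1)}\le e$, and
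$$\beta_k(s)=2\Pr[g\ge0,\ Y_0\in\sqrt s\,gK].\tag{3}$$
Put $a=\sqrt s/\sigma$, substitute $Y_0=\sqrt s\,gy$, and integrate over $g$. This gives
$$\beta_k(s)=\pi^{-k/2}\,\Gamma(k/2)\,a^{k-1}\int_K(1+a^2|y|^2)^{-k/2}\,dy .$$
The average of the integrand is at most 1. By Jensen's inequality it is at least $\exp(-ka^2\,\mathbb E|y|^2/2)\ge e^{-s/2}$. Stirling's formula now gives (1).

**Lemma 5.** *Let $Z\sim N(0,\Sigma)$, where $0\prec\Sigma\preceq I+P$ for some $P\succeq0$. Suppose $\mathbf 1^T\Sigma\mathbf 1\le s\le k$. Then*
$$2\Pr[Z\ge0]\le\Big(\frac{s\,e^{1+\operatorname{tr}P}}{k\det\Sigma}\Big)^{1/2}\beta_k(s).$$

*Proof.* Let $S=\sum Z_i$ and $s'=\operatorname{Var}S$. Write $Z=S\,\Sigma\mathbf 1/s'+Y$. Then $Y\in W$ is independent of $S$, and its covariance is at most $\Sigma$. Let $\lambda_1,\dots,\lambda_{k-1}$ be the eigenvalues of this covariance on $W$. The Schur complement formula and monotonicity of eigenvalues give
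$$\prod_j\lambda_j=\frac{k\det\Sigma}{s'},\qquad \prod_j\max(\lambda_j,1)\le\det(I+P)\le e^{\operatorname{tr}P}.$$

Split $Y=Y'+Y''$ into independent centered Gaussians, where $Y'$ has the same principal axes as $Y$ and variances $\min(\lambda_j,\sigma^2)$. The density of $Y'$ is everywhere at most $\Delta$ times that of $Y_0$, where
$$\Delta^2=\prod_j\frac{\sigma^2}{\min(\lambda_j,\sigma^2)}\le e\prod_j\frac{\max(\lambda_j,1)}{\lambda_j}\le\frac{s\,e^{1+\operatorname{tr}P}}{k\det\Sigma}.$$

For $t>0$, the function $y\mapsto\Pr[Y_0\in y+tK]$ on $W$ is log-concave by Prékopa's theorem. It is also invariant under coordinate permutations. The permutations of any $y\in W$ average to 0, so the function is maximized at 0. Conditioning on $Y''$, we obtain
$$\Pr[Y\in y+tK]\le\Delta\Pr[Y_0\in tK]\qquad\text{for all }y\in W.$$

The event $Z\ge0$ says that $S\ge0$ and that $Y$ lies in a translate of $SK$ determined by $S$. Write $S=\sqrt{s'}g$ and note that $SK\subseteq\sqrt s\,gK$ when $g\ge0$. Averaging over $g$ and using (3) proves the lemma. ∎

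### 3.2 Strong colorings

Every $\mu$ on $\mathcal P$ has $R(\mu)_{ij}=-1/(k+\ell-1)$ for $i\ne j$. Hence $\mathbf 1^TR(\mu)\mathbf 1=k\ell/(k+\ell-1)$. Apply Lemma 3 with $f=1_{[0,\infty)}$.

### 3.3 Rainbow colorings

Again take $f=1_{[0,\infty)}$. Note that $q=k-\ell\ge k/2$. Fix a distribution $\mu$ on $\mathcal P$, and put $M_{ij}=\Pr_\mu[x_i=x_j]$. Then $R(\mu)=\frac q{q-1}(M-\mathbf 1\mathbf 1^T/q)$. So we must show
$$2\Pr[Z\ge0]\le C^\ell\beta_k(\ell^2)\qquad\text{for }Z\sim N(0,\,M-\mathbf 1\mathbf 1^T/q).$$
This covariance may be singular. We will repair it with $O(\ell)$ additional Gaussians while keeping the variance of the sum at most $\ell^2$.

For a pattern $x$, let $m_a\ge1$ be the multiplicity of color $a$, so that $\sum_a(m_a-1)=\ell$. Let $p_i$ be the probability that the color of coordinate $i$ is repeated. Then
$$\sum_ip_i\le2\ell,\qquad \operatorname{diag}(1-p_i)\preceq M\preceq I+P\quad\text{for some }P\succeq0\text{ with }\operatorname{tr}P=\ell.\tag{4}$$
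Indeed, for a single pattern $M$ is block diagonal with all-ones blocks, and its nonzero eigenvalues are the $m_a$. The three claims follow for that pattern, and then for $\mu$ by averaging.

For $y\in\mathbb R^k$, let $y(a)=\sum_{i:x_i=a}y_i$ and
$$Q(y)=\mathbb E_\mu\sum_a(y(a)-1)^2=y^TMy-2\,\mathbf 1^Ty+q.$$
Since $(\mathbf 1^Ty)^2/q\ge2\,\mathbf 1^Ty-q$, we have $\operatorname{Var}\langle y,Z\rangle\le Q(y)$.

Let $T=\{i:p_i>1/2\}$, so $|T|\le4\ell$. Set $d_i=1/2$ on $T$ and $d_i=1$ elsewhere. Let $D=\operatorname{diag}(d)$, let $I_T$ be the coordinate projection onto $T$, and let $\nu=|T|/(16k^2)\le1/q$. With independent standard Gaussians $\xi\in\mathbb R^k$ and $\xi_0\in\mathbb R$, define
$$Z'=D\big(Z+\tfrac12I_T\xi+\sqrt\nu\,\xi_0\mathbf 1\big).$$
The variables $\xi_0$ and $(\xi_i)_{i\in T}$ are all nonnegative with probability $2^{-|T|-1}$. Hence
$$\Pr[Z\ge0]\le2^{4\ell+1}\Pr[Z'\ge0].\tag{5}$$
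The covariance of $Z'$ is
$$\Sigma=D\big(\tilde M-(1/q-\nu)\mathbf 1\mathbf 1^T\big)D,\qquad \tilde M=M+\tfrac14I_T.$$
We bound the three quantities needed in Lemma 5.

**Large eigenvalues.** By (4), $\Sigma\preceq D(I+\frac14I_T)D+DPD\preceq I+DPD$, and $\operatorname{tr}(DPD)\le\ell$.

**Variance of the sum.** Let $t_a$ count the coordinates in $T$ with color $a$. Then $d(a)-1=m_a-1-t_a/2$.

- If $m_a=1$, the square of this quantity equals $t_a/4$.
- If $m_a\ge2$, its square is at most $(m_a-1)^2-t_a/2$, because $m_a-1-t_a/4\ge1/2$.

Therefore
$$Q(d)\le\ell^2+\sum_{i\in T}\Big(\frac{1-p_i}4-\frac{p_i}2\Big)\le\ell^2-\frac{|T|}8,$$
and so $\mathbf 1^T\Sigma\mathbf 1\le Q(d)+|T|/16+\nu k^2\le\ell^2$.

**Determinant.** By (4) and the inequality $1-p\ge4^{-p}$ on $[0,1/2]$, we have $\tilde M\succ0$ and $\det\tilde M\ge4^{-|T|-2\ell}$. The rank-one update formula gives
$$\det\Sigma=4^{-|T|}\Lambda\det\tilde M,\qquad\Lambda=1-(1/q-\nu)\,\mathbf 1^T\tilde M^{-1}\mathbf 1.$$
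Moreover,
$$\mathbf 1^T\tilde M^{-1}\mathbf 1=\max_y\,(2\,\mathbf 1^Ty-y^T\tilde My)\le q-\inf_yQ(y).$$

If $T\neq\emptyset$, then $Q\ge0$ gives $\Lambda\ge\nu q\ge1/(32k)$.

If $T=\emptyset$, we claim that $Q(y)\ge1/18$ for all $y$. When some $y_i\le2/3$, coordinate $i$ is alone in its color class with probability at least $1/2$, which contributes at least $1/18$. Otherwise, every pattern has a repeated color $a$, and $y(a)\ge4/3$ contributes at least $1/9$. Thus $\Lambda\ge1/(18q)\ge1/(32k)$.

In both cases $\Sigma\succ0$ and $\det\Sigma\ge4^{-10\ell}/(32k)$. Lemma 5 and (5) now give
$$2\Pr[Z\ge0]\le2^{4\ell+1}\big(32\,\ell^2e^{1+\ell}4^{10\ell}\big)^{1/2}\beta_k(\ell^2)\le C^\ell\beta_k(\ell^2).$$

### 3.4 Discrepancy

Let $[y]$ denote $y$ truncated to $[-1,1]$. We use $f(z)=(1+[z/\ell])/2$, a rounding function of the kind introduced in [FL]. For all real $y$,
$$1+[y]\le\exp\big(y-\tfrac14\min(y^2,1)\big).$$
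On $(-1,1]$ this holds because $y-y^2/4-\ln(1+y)$ vanishes at 0 and has derivative $\frac{y(1-y)}{2(1+y)}$. For $y>1$ it follows from $2\le e^{3/4}$. For $y\le-1$ it is trivial.

Let $\mu$ be a distribution on $\mathcal P$, let $Z\sim N(0,R(\mu))$, and let $S=\sum Z_i$. Then $\operatorname{Var}S\le\ell^2$. Weighting the law of $Z$ by $e^{S/\ell}$ shifts its mean to some vector $m$, and multiplies its total mass by at most $e^{1/2}$. Hölder's inequality then gives
$$\begin{aligned}
\mathbb E\prod_i(1+[Z_i/\ell])&\le e^{1/2}\max_i\,\mathbb E\exp\Big(-\frac k4\min\Big(\frac{(Z_i+m_i)^2}{\ell^2},1\Big)\Big)\\
&\le e^{1/2}\Big(e^{-k/4}+\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-kz^2/(4\ell^2)}dz\Big)\\
&\le e^{1/2}\,\frac{1+\sqrt2\,\ell}{\sqrt k}\le\frac{4\ell}{\sqrt k}.
\end{aligned}$$
By symmetry, $\operatorname{mono}(f,R(\mu))$ is $2^{1-k}$ times the left side. Lemma 3 completes the achievability claims of Theorem 1.

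## 4. Hardness for strong and rainbow colorings

Neeman [N] proved that halfspaces *maximize* the probability that nonnegatively correlated Gaussians all lie in sets of given measures. His Hessian computation also yields the reverse inequality for nonpositive correlations. We include the proof.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $Z\sim N(0,R)$, put $J_R(a_1,\dots,a_k)=\Pr[Z_i\le\Phi^{-1}(a_i)\ \forall i]$.

**Lemma 6.** *Let $R$ be a positive definite correlation matrix, of any size, with $R_{ij}\le0$ for $i\ne j$. Let $f:\mathbb R^d\to[0,1]$ have Gaussian mean $a$, and let $X\sim N(0,R\otimes I_d)$. Then*
$$\mathbb E\prod_if(X_i)\ge J_R(a,\dots,a),\qquad\operatorname{mono}(f,R)\ge2J_R(\tfrac12,\dots,\tfrac12).$$

*Proof.* Write $J=J_R$ and $t_i=\Phi^{-1}(a_i)$. Conditioning on $Z_i$ gives
$$\partial_iJ=\Pr[Z_j-R_{ij}Z_i\le t_j-R_{ij}t_i\ \ \forall j\ne i].$$
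Define the symmetric matrix $H_{ij}=\varphi(t_i)\varphi(t_j)\,\partial_i\partial_jJ$. Differentiating the last display shows that $H_{ij}\ge0$ for $j\ne i$, and that $H_{ii}=-\sum_{j\ne i}R_{ij}H_{ij}\ge0$. Hence, for all real $z_i$,
$$\sum_{i,j}R_{ij}H_{ij}z_iz_j=\sum_{i<j}|R_{ij}|H_{ij}(z_i-z_j)^2\ge0.$$
So the matrix $(R_{ij}\,\partial_i\partial_jJ)$ is positive semidefinite.

By approximation, assume that $f$ takes values in a compact subinterval of $(0,1)$. Let $B_i$ be $d$-dimensional Brownian motions with joint covariance $tR\otimes I_d$ and filtration $\mathcal F_t$. The martingales $M_i(t)=\mathbb E[f(B_i(1))\mid\mathcal F_t]$ satisfy $dM_i=\langle v_i,dB_i\rangle$ for adapted processes $v_i$. By Itô's formula, $J(M(t))$ has drift
$$\tfrac12\sum_{i,j}R_{ij}\,\partial_i\partial_jJ(M(t))\,\langle v_i,v_j\rangle\ge0.$$
Thus $\mathbb EJ(f(X_1),\dots,f(X_k))\ge J(a,\dots,a)$.

Slepian's inequality says that $J_R$ is nondecreasing in the off-diagonal entries of $R$. So $J(a_1,\dots,a_k)\le\prod a_i$, which proves the first claim.

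All second partial derivatives of $J$ are nonnegative, so $a\mapsto J(a,\dots,a)$ is convex. Applying the first claim to $f$ and to $1-f$ gives the second. ∎

For the strong promise, let $\mu$ be uniform on $\mathcal P$, and put $s=k\ell/(k+\ell-1)$.

For the rainbow promise, let $\mu$ be uniform on the patterns in which one color occurs $\ell+1$ times, and put $s=\ell^2$. This distribution was used in [BGL] for $\ell=\sqrt k$. If $a$ is the repeated color, then $\sum_iw_{x_i}=\ell w_a$.

In both cases $R(\mu)$ has equal off-diagonal entries and $\mathbf 1^TR(\mu)\mathbf 1=s\in(0,k]$. It is therefore positive definite with nonpositive off-diagonal entries. By Lemmas 6 and 4, $\beta_k(s)$ is a barrier. This completes Theorem 1(a) and (b).

## 5. Hardness for discrepancy

We use two large, nearly opposite groups of coordinates, with two or three further coordinates that absorb their imbalance. A rotation argument in the spirit of [KO] reduces the analysis to an odd cycle.

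**Lemma 7.** *For an integer $t\ge1$, put*
$$\psi(a,a')=((1+a)(1+a'))^t+((1-a)(1-a'))^t.$$
*If $N$ is odd, $a_1,\dots,a_N\in[-1,1]$ and $a_{N+1}=a_1$, then*
$$\frac1N\sum_{i=1}^N\psi(a_i,a_{i+1})\ge\min\Big(\frac34,\frac{\sqrt t}{2N}\Big).$$

*Proof.* Let $r=1/(2\sqrt t)$. Bernoulli's inequality, applied to the larger summand, gives $\psi\ge1+t(aa'+|a+a'|)$. If $|a|\le r$, then $aa'=-a^2+a(a+a')\ge-r^2-|a+a'|/2$. Hence
$$\psi(a,a')\ge\tfrac34+\tfrac t2|a+a'|\qquad\text{if }|a|\le r,\text{ or }|a'|\le r,\text{ or }aa'\ge0.$$
This proves the lemma when all $|a_i|\le r$.

Let $\bar a$ be $a$ truncated to $[-r,r]$. For pairs not covered by the last display, $\bar a+\bar a'=0$. So $\psi(a,a')\ge\frac t2|\bar a+\bar a'|$ for all pairs. Suppose, say, that $|a_1|>r$. Since $N$ is odd, $2\bar a_1=\sum_i(-1)^{i-1}(\bar a_i+\bar a_{i+1})$. Therefore $\sum_i\psi(a_i,a_{i+1})\ge tr=\sqrt t/2$. ∎

### The distribution

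Choose $b\in\{2,3\}$ with $b\equiv k\pmod2$. Put $t=(k-b)/2$ and $j=(\ell+b)/2$. The hypotheses of Theorem 1(c) give $2\le j\le t$. Partition $[k]$ into sets $A,B,F$ of sizes $t,t,b$.

Let $c_0>0$ be the probability that three standard Gaussians with pairwise correlations $-1/3$ are all at most $\Phi^{-1}(1/4)$. Put $p_0=(c_0/800)^2$. For a parameter $0<p\le p_0$, define $\mu$ as follows. Give all of $A$ one uniformly random sign, and give all of $B$ the opposite sign. Then do one of two things.

- With probability $1-p$, fill $F$ with the first $b$ entries of an independent uniform nonconstant string in $\{\pm1\}^3$.
- With probability $p$, choose one of $A,B$ uniformly and flip a uniform set of $j$ entries in it. If their new sign is $\zeta$, give all of $F$ the sign $-\zeta$.

In the first case $|\sum x_i|\le4-b\le\ell$. In the second case $|\sum x_i|=2j-b=\ell$. So $\mu$ is supported on $\mathcal P$. It is also invariant under negation.

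Define $\alpha$, $\kappa>0$ and $\theta$ by
$$\alpha=1-\frac{2pj(t-j)}{t(t-1)},\qquad\kappa^2=\frac{pj(j-1)}{t(t-1)},\qquad\theta=\frac{pj}{t\kappa}.$$
Then $\alpha\ge1-2p$, $\kappa^2\le p$, and $\theta^2=p\frac{j(t-1)}{(j-1)t}\in[p,2p]$. Direct counting gives the off-diagonal entries of $R(\mu)$:

| Pair of coordinates | Correlation |
|---|---|
| both in $A$, or both in $B$ | $\alpha$ |
| one in $A$, one in $B$ | $-1+2pj/t=-\alpha+2\kappa^2$ |
| one in $A\cup B$, one in $F$ | $-pj/t=-\theta\kappa$ |
| both in $F$ | $p-(1-p)/3\in[-1/3,0]$ |

Put $\omega=\arcsin(\kappa/\sqrt\alpha)$. This is continuous in $p$ and tends to 0 with $p$. At $p=p_0$ it is at least $\kappa\ge\sqrt{p_0/2}\,\ell/k$. We can therefore fix $p\in(0,p_0]$ so that
$$\omega=\frac{\pi}{2N}\qquad\text{for an odd integer }N=O(k/\ell).$$

### The Gaussian model

Let $G,H,\xi_1,\xi_2,\dots$ be independent standard Gaussians in $\mathbb R^d$. Put
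$$G_\phi=G\cos\phi+H\sin\phi,\qquad H_\phi=-G\sin\phi+H\cos\phi.$$
For every $\phi$, the pair $(G_\phi,H_\phi)$ has the same law as $(G,H)$. By the table, we can realize $X\sim N(0,R(\mu)\otimes I_d)$ as
$$X_i=\begin{cases}\sqrt\alpha\,G_\omega+\sqrt{1-\alpha}\,\xi_i&i\in A,\\ \sqrt\alpha\,G_{\pi-\omega}+\sqrt{1-\alpha}\,\xi_i&i\in B,\\ -\theta H+Y_i&i\in F.\end{cases}$$
Here $(Y_i)_{i\in F}\sim N(0,\Sigma_F\otimes I_d)$ is independent of the other variables, and
$$\Sigma_F=(1-p)\big(\tfrac43I-\tfrac13\mathbf 1\mathbf 1^T\big)-(\theta^2-p)\mathbf 1\mathbf 1^T\succeq\big(\tfrac{1-p}3-3p\big)I\succeq\tfrac14I.$$

Fix $f:\mathbb R^d\to[0,1]$. Replacing $f$ by $1-f$ if necessary, assume $\mathbb Ef\ge1/2$. Define
$$a(u)=2\,\mathbb E_\xi f(\sqrt\alpha\,u+\sqrt{1-\alpha}\,\xi)-1,\qquad h_+(z)=\mathbb E_Y\prod_{i\in F}f(-\theta z+Y_i).$$
Define $h_-$ like $h_+$, with $1-f$ in place of $f$. Write $U=a(G_\omega)$ and $V=a(G_{\pi-\omega})$. Conditioning on $G$ and $H$ gives
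$$\operatorname{mono}(f,R(\mu))=4^{-t}\,\mathbb E\big[((1+U)(1+V))^th_+(H)+((1-U)(1-V))^th_-(H)\big].\tag{6}$$

### The coordinates in $F$ cost only a constant factor

Let $h$ be $h_+$ or $h_-$. Differentiating the density of $Y$ and applying Cauchy–Schwarz gives
$$|\nabla h|\le\theta\,(\mathbf 1^T\Sigma_F^{-1}\mathbf 1)^{1/2}\le\sqrt{12}\,\theta\le5\sqrt p.$$
By the Gaussian Poincaré inequality, $\mathbb E|h(H)-\mathbb Eh|\le5\sqrt p$. Also, $\frac d{d\phi}h(H_\phi)=-\langle\nabla h(H_\phi),G_\phi\rangle$ has expected absolute value at most $5\sqrt p$, because $G_\phi$ and $H_\phi$ are independent. Integrating over $\phi\in[0,2\pi]$ yields
$$\mathbb E\sup_\phi|h(H_\phi)-\mathbb Eh|\le5(1+2\pi)\sqrt p\le c_0/20.$$

Apply Lemma 6 and Slepian's inequality to the coordinates in $F$. They give $\mathbb Eh_+\ge c_0$. If $\mathbb Ef\le3/4$, they also give $\mathbb Eh_-\ge c_0$. By Markov's inequality,
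$$\Pr\big[h(H_\phi)\ge c_0/2\text{ for all }\phi\big]\ge0.9\tag{7}$$
for $h=h_+$, and also for $h=h_-$ when $\mathbb Ef\le3/4$.

### Conclusion

**Case 1: $\mathbb Ef>3/4$.** Then $\mathbb E(U+V)>1$ and $U+V\le2$. So $U+V\ge1/2$ with probability at least $1/3$. On this event, $(1+U)(1+V)\ge2(U+V)\ge1$. By (6) and (7),
$$\operatorname{mono}(f,R(\mu))\ge4^{-t}\big(\tfrac13-\tfrac1{10}\big)\frac{c_0}2.$$

**Case 2: $\mathbb Ef\le3/4$.** Average (6) over the rotations $(G,H)\mapsto(G_{\phi_i},H_{\phi_i})$, where $\phi_i=i(\pi-2\omega)$ and $1\le i\le N$. The $i$-th rotation turns $(U,V)$ into $(a_i,a_{i+1})$, where $a_i=a(G_{\phi_i+\omega})$. Since $N(\pi-2\omega)=(N-1)\pi$ is a multiple of $2\pi$, we have $a_{N+1}=a_1$. Both events in (7) hold together with probability at least $0.8$. So Lemma 7 gives
$$\operatorname{mono}(f,R(\mu))\ge4^{-t}\cdot0.8\cdot\frac{c_0}2\cdot\min\Big(\frac34,\frac{\sqrt t}{2N}\Big).$$

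We have $4^{-t}\ge2^{-k}$, $t\ge k/3$, $N=O(k/\ell)$ and $\ell\le\sqrt k$. In both cases, therefore, $\operatorname{mono}(f,R(\mu))\ge c\,\ell k^{-1/2}2^{-k}$ for an absolute constant $c>0$. Lemma 4 completes the proof of Theorem 1. ∎

## 6. Proper coloring: proof of Theorem 2

Like [BGL], we use the threshold rounding of [KMS]. Their analysis takes a union bound over as many as $n^k$ edge sums $\sum_{v\in e}u_v$, each of norm up to $\ell$. We instead use a chaining argument. We split each edge sum into pieces of total squared norm $O(\ell)$, in such a way that a piece involving $b$ vertices has only $O(n^b)$ possible values.

Let $D=\lceil\log_2(\ell+1)\rceil$, so that $\alpha=36\ell(D+2)/k$. We may assume that $\alpha<1$ and that $n$ exceeds a large absolute constant. Otherwise we give every vertex its own color.

**Splitting an edge.** Identify the vertices of an edge $e$ with distinct elements of the field of size $2^{\lceil\log_2k\rceil}$. For each field element $\lambda$, let $h_\lambda(v)$ be the first $D$ bits of $\lambda v$ in a fixed basis over $\mathbb F_2$. This gives fewer than $2k$ maps $h:e\to\{0,1\}^D$. Under a uniformly chosen map, two distinct vertices collide with probability $2^{-D}$.

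Given $e$ and $h$, each binary string $\sigma$ of length at most $D$ defines a *block*
$$B_\sigma=\{v\in e: h(v)\text{ begins with }\sigma\}.$$
We also introduce an extra index $*$, with $B_*=e$.

**The semidefinite program.** There is a unit vector $u_v$ for each vertex. There is also a vector $y_B$ for each vertex set $B$ that occurs as a block, with $y_\emptyset=0$. The vector $y_B$ depends only on the set $B$, so it is shared among all edges in which $B$ occurs. For each pair $(e,h)$, define
$$z_*=y_e,\qquad z_\sigma=y_{B_{\sigma0}}+y_{B_{\sigma1}}-y_{B_\sigma}\quad(|\sigma|<D),\qquad z_\sigma=\sum_{v\in B_\sigma}u_v-y_{B_\sigma}\quad(|\sigma|=D).$$
Below, sums over $\sigma$ include $*$. The $y$-terms telescope, and the blocks at each depth partition $e$. Therefore
$$\sum_\sigma z_\sigma=\sum_{v\in e}u_v,\qquad\sum_\sigma|B_\sigma|=(D+2)k.\tag{8}$$
For each edge we impose the constraint
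$$\mathbb E_h\sum_\sigma|z_\sigma|^2\le9\ell.\tag{9}$$
The program has polynomial size.

**Feasibility.** Let $\chi$ be the promised coloring, with $q\ge2$ colors. Take $u_v=w_{\chi(v)}$ and $y_B=\sum_{a\in\chi(B)}w_a$, where $\chi(B)$ is the *set* of colors on $B$. We use $\sum_aw_a=0$ and $|\sum_an_aw_a|^2\le2\sum_an_a^2$. There are three kinds of terms.

- The vector $-z_*$ is the sum of $w_a$ over the colors missing from $e$. There are at most $2\ell$ such colors, so $|z_*|^2\le4\ell$.
- For $|\sigma|<D$, the vector $z_\sigma$ is the sum of $w_a$ over $\chi(B_{\sigma0})\cap\chi(B_{\sigma1})$. The sizes of these intersections add up to $\sum_{|\sigma|=D}|\chi(B_\sigma)|-|\chi(e)|\le k-(k-\ell)=\ell$. These terms contribute at most $2\ell$.
- For $|\sigma|=D$, suppose color $a$ occurs $n_a$ times in $B_\sigma$. Then $z_\sigma=\sum_a(n_a-1)_+w_a$, so $|z_\sigma|^2\le2\sum_an_a(n_a-1)$. The edge has at most $\ell(\ell+1)$ ordered pairs of distinct vertices with equal colors, and each pair collides with probability $2^{-D}\le1/(\ell+1)$. These terms contribute at most $2\ell$ in expectation.

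So (9) can be met with $8\ell$ in place of $9\ell$. The slack absorbs numerical error, and we can find a solution of (9) in polynomial time.

**Rounding.** Draw a standard Gaussian vector $r$. Call $r$ *good* if
$$\langle z_\sigma,r\rangle\le|z_\sigma|\sqrt{8|B_\sigma|\ln n}\qquad\text{for all }e,h,\sigma.$$
Empty blocks give $z_\sigma=0$. For a block of size $b\ge1$, the vector $z_\sigma$ is determined by the block together with either a split of the block or one of two other types. Over all $e$ and $h$, there are thus at most $(2^b+2)\binom nb\le4n^b$ such vectors. Each violates its inequality with probability at most $n^{-4b}$. So $r$ is good with probability at least $1-5n^{-3}$.

Suppose $r$ is good, and let $e$ be an edge. By (9), some $h$ has $\sum_\sigma|z_\sigma|^2\le9\ell$. By (8) and Cauchy–Schwarz,
$$\sum_{v\in e}\langle u_v,r\rangle\le\sqrt{8\ln n}\,\sqrt{(D+2)k}\,\sqrt{9\ell}=k\tau,\qquad\text{where }\tau=\sqrt{2\alpha\ln n}.$$
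Hence the set $I_r=\{v:\langle u_v,r\rangle>\tau\}$ contains no edge.

For a fixed vertex $v$, the probability that $r$ is good and $v\in I_r$ is at least
$$1-\Phi(\tau)-5n^{-3}=\Omega\big(n^{-\alpha}/\sqrt{\log n}\big).$$
Draw $O(n^\alpha\log^{3/2}n)$ independent vectors $r$, and discard every set $I_r$ that contains an edge. With probability at least $1-1/n$, the remaining sets cover all vertices. Color each vertex by the first remaining set that contains it. This coloring is proper. ∎
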